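\documentclass{amsart}
\usepackage{amssymb}
\usepackage{stmaryrd}
\usepackage[colorlinks=true]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\theoremstyle{remark}
\newtheorem{example}[equation]{Example}
\newtheorem{notation}[equation]{Notation}
\newtheorem{remark}[equation]{Remark}

\newcommand{\cA}{{\mathcal A}}
\newcommand{\cB}{{\mathcal B}}
\newcommand{\cD}{{\mathcal D}}
\newcommand{\cE}{{\mathcal E}}
\newcommand{\cV}{{\mathcal V}}
\newcommand{\bbQ}{\mathbb{Q}}
\newcommand{\bbZ}{\mathbb{Z}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\op}{\mathrm{op}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\uu}{\llbracket u\rrbracket}
\newcommand{\Knum}{K_0(\cA)/_{\!\!\sim \mathrm{num}}}
\newcommand{\too}{\longrightarrow}

\begin{document}

\title[The numerical Grothendieck group via divided powers]{Finite generation of the numerical \\ Grothendieck group via divided powers}
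\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $k$ be a field of positive characteristic, for instance a finite field. We give an elementary proof of Tabuada's theorem that a smooth proper dg category over $k$ has a numerical Grothendieck group which is free of finite rank. In place of topological periodic cyclic homology and noncommutative motives, the proof uses the ordinary Hochschild complex and an explicit action of a divided power algebra on it.
\end{abstract}

\maketitle

\section{Introduction and statement of results}
On a smooth proper variety, cycles modulo numerical equivalence form a lattice of finite rank. The reason is that intersection numbers can be computed in a finite dimensional cohomology theory whose coefficients have characteristic zero. For the noncommutative version of this fact over a field of characteristic $p$, the difficulty lies in finding such coefficients, since Hochschild homology over the base field sees integers only modulo $p$. The purpose of this note is to overcome this difficulty with classical homological algebra.

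Let $\cA$ be a small dg category over a field $k$, and let $\cD_c(\cA)$ be the derived category of its perfect modules; see \S\ref{sec:dg}. Assume that $\cA$ is {\em smooth}, meaning that the diagonal bimodule is perfect, and {\em proper}, meaning that each complex $\cA(x,y)$ has finite dimensional total homology. The Euler pairing on $K_0(\cA):=K_0(\cD_c(\cA))$ is
\begin{equation}\label{eq:pairing}
\chi([M],[N]) := \sum_n (-1)^n \dim_k \Hom_{\cD_c(\cA)}(M,N[n])\,.
\end{equation}
Its left and right kernels coincide \cite[Prop.~4.24]{book}, and the quotient of $K_0(\cA)$ by this kernel is the {\em numerical Grothendieck group} $\Knum$.

\begin{theorem}[Tabuada]\label{thm:main}
Let $k$ be a finite field or, more generally, any field of characteristic $p>0$. For every smooth proper dg category $\cA$ over $k$, the abelian group $\Knum$ is finitely generated and free.
\end{theorem}

Tabuada proved this for finite fields in \cite{Tab1} and in general in \cite{Tab2}; the characteristic zero analogue is due to Tabuada--Van den Bergh \cite[Thm.~1.2]{TV}. The proof in \cite{Tab1} uses Hesselholt's topological periodic cyclic homology $TP$ and the K\"unneth theorem of Blumberg--Mandell \cite{BM} to construct a realization of noncommutative motives, and then applies a semi-simplicity criterion of Andr\'e--Kahn. Antieau--Mathew--Nikolaus \cite{AMN} found much shorter proofs of the finiteness and K\"unneth theorems for $TP$. These still rely on spectra with a circle action and on B\"okstedt's computation of $THH(k)$.

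The proof below uses none of these results. Its prerequisites are the basic facts on dg modules listed in \S\ref{sec:dg} and the definition of the operators $b$ and $B$. We form the Hochschild complex of $\cA$ over the Witt vectors instead of over $k$. A divided power algebra $\Gamma$ in one variable $t$ acts on it, and the argument has three steps:
\begin{itemize}
\item[(i)] This complex is perfect over $\Gamma$ (Proposition \ref{prop:perfect}).
\item[(ii)] It computes $\chi$ in the ring $R:=\Gamma\uu/(p+ut)$ (Proposition \ref{prop:trace}). Together with (i), this forces all large minors of $\chi$ to vanish in $R$ (Proposition \ref{prop:minors}).
\item[(iii)] No nonzero integer vanishes in $R$ (Lemma \ref{lem:integers}).
\end{itemize}
The results of \cite{Tab1} on semi-simplicity and zeta functions are neither used nor reproved.

\begin{remark}[Related work]
The closest antecedent is the work of Petrov--Vologodsky \cite{PV}. They regard $HH(\cA/W(k))$ as a module over $HH(k/W(k))$ and, for odd $p$, recover the $p$-completion of $TP(\cA)$ from it by means of a Gauss--Manin connection. The augmentation which they use does not exist when $p=2$; see \cite[\S2]{PV}, and see Mao \cite{Mao} for an equivariant variant which covers this prime. Working with minors lets us dispense with an augmentation and treat all primes alike.

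The ring $R$ comes from the known computation of the periodic cyclic homology of $\mathbb{F}_p$ over $\bbZ$; see \cite[Prop.~2.12]{KN}. The computation of $\chi$ through Hochschild classes follows Shklyarov \cite{Shk}. The idea of passing finiteness from Hochschild to negative cyclic homology by $u$-adic completeness appears in \cite{AMN}, where it is combined with the regularity of $THH_\ast(k)$. Since $\Gamma$ is not even noetherian, we use instead a crude form of the homological perturbation lemma.
\end{remark}

\begin{notation}
We fix a discrete valuation ring $W$ of characteristic zero with maximal ideal $pW$ and residue field $k$. For finite $k$ take the Witt vectors; in general take a Cohen ring \cite[Thm.~29.1]{Mat}. Unadorned tensor products are over $W$. Gradings are homological, $s$ is the suspension, and signs follow the Koszul rule. Let
$$\Lambda := W\oplus W\epsilon\,, \qquad |\epsilon|=1\,,\quad \epsilon^2=0\,,\quad d\epsilon=p\,.$$
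This is a commutative dg algebra, and the projection $\Lambda\to k$ is a quasi-isomorphism.
\end{notation}

\section{Background on dg categories}\label{sec:dg}
A dg module over a dg category (or dg algebra) $\cB$ is {\em semi-free} if it has an exhaustive filtration $0=F_0\subseteq F_1\subseteq \cdots$ whose quotients are direct sums of shifts of representable modules. The total number of summands is its {\em rank}. We use the following standard facts; see \cite{Kel1,Kel2}.
\begin{itemize}
\item[(a)] Every dg module receives a surjective quasi-isomorphism from a semi-free one. If $P$ is semi-free, then tensoring with $P$ preserves quasi-isomorphisms, and morphisms out of $P$ in the derived category $\cD(\cB)$ are homotopy classes of maps. In particular, a quasi-isomorphism between semi-free modules is a homotopy equivalence.
\item[(b)] The compact, or {\em perfect}, objects of $\cD(\cB)$ form the thick subcategory $\cD_c(\cB)$ generated by the representable modules. They are the retracts in $\cD(\cB)$ of the semi-free modules of finite rank.
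\item[(c)] If a dg functor is bijective on objects and a quasi-isomorphism on morphism complexes, then restriction along it is an equivalence of derived categories.
\item[(d)] Every small dg category over $k$ is Morita equivalent to one over which every perfect module is quasi-isomorphic to a representable module. Being smooth and proper is a Morita invariant property; see \cite[Thm.~1.43]{book}.
\end{itemize}
Since $W$ is a principal ideal domain, every complex of free $W$-modules is semi-free: filter it by its subcomplex of cycles.

A {\em dg $\Lambda$-category} is a small category enriched over dg $\Lambda$-modules. Every dg category over $k$ is one, with $\epsilon$ acting as zero. Call a dg $\Lambda$-functor a {\em trivial fibration} if it is the identity on objects and a surjective quasi-isomorphism on morphism complexes. We recall the usual cofibrant replacement.

\begin{lemma}\label{lem:resolution}
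For every dg $\Lambda$-category $\cA$ there is a trivial fibration $q\colon \cB\to\cA$ with the following properties:
\begin{itemize}
\item[(i)] Each $\cB(x,y)$ is semi-free over $\Lambda$, and each $\cB(x,x)/W\id_x$ is free over $W$.
\item[(ii)] The functor $q$ factors through every trivial fibration $\cE\to\cA$.
\end{itemize}
\end{lemma}
\begin{proof}
A chain map $q$ is a surjective quasi-isomorphism if and only if every homogeneous pair $(a,c)$ with $dc=0$ and $q(c)=da$ has the form $(q(g),dg)$. Let $\cB_0$ have the objects of $\cA$ and only the $\Lambda$-multiples of the identities as morphisms. Given $q\colon\cB_n\to\cA$, form $\cB_{n+1}$ by freely adjoining, for each such pair, a morphism $g$ with $q(g)=a$ and $dg=c$. Then $\cB:=\bigcup_n\cB_n\to\cA$ is a trivial fibration. The same criterion, applied to $\cE\to\cA$, lifts $q$ one generator at a time, which proves (ii).

The composable words in the generators, including the empty words $\id_x$, form a $\Lambda$-basis of $\cB$. Inductively, give each generator a positive integer weight larger than the total weight of every word occurring in its differential. The filtration by weight then proves (i).
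\end{proof}

\section{Hochschild complexes over the Witt vectors}\label{sec:HH}
Our reference for Hochschild and cyclic homology is Loday \cite{Lod}.

\subsection*{Divided powers}
Let $\cB$ be a dg $\Lambda$-category. By a {\em bimodule} we mean a dg module $X$ over $\cB^e:=\cB^\op\otimes_\Lambda\cB$, so that $\epsilon$ acts centrally on $X$. Write $\overline{\cB}$ for the quotient of $\cB$ by the $W$-multiples of the identities. The normalized Hochschild complex {\em over $W$} is
$$C(\cB;X):=\bigoplus_{n\geq 0}\ \bigoplus_{x_0,\ldots,x_n} X(x_0,x_n)\otimes s\overline{\cB}(x_1,x_0)\otimes\cdots\otimes s\overline{\cB}(x_n,x_{n-1})\,.$$
For $c=a_0[a_1|\cdots|a_n]$ and $e_i:=|a_0|+\cdots+|a_i|+i$, the differential is
\begin{align*}
b(c)={}& da_0[a_1|\cdots|a_n]-\sum_{i=1}^n(-1)^{e_{i-1}}a_0[\cdots|da_i|\cdots]\\
&+(-1)^{e_0}a_0a_1[a_2|\cdots|a_n]+\sum_{i=1}^{n-1}(-1)^{e_i}a_0[\cdots|a_ia_{i+1}|\cdots]\\
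&-(-1)^{e_{n-1}(|a_n|+1)}a_na_0[a_1|\cdots|a_{n-1}]\,.
\end{align*}
On $C(\cB):=C(\cB;\cB)$ we also have Connes' operator
$$B(c)=\sum_{i=0}^n\pm\,\id\,[a_i|\cdots|a_n|a_0|\cdots|a_{i-1}]\,,$$
where $\pm$ is the Koszul sign of the rotation of $sa_0,\ldots,sa_n$. These operators satisfy $b^2=B^2=bB+Bb=0$. Hence
$$D:=b+uB$$
has square zero on $C(\cB)\uu$. Here and below, $(-)\uu$ denotes all formal power series in $u$, with no condition on the degrees of the coefficients. Each identity $\id_y$ is a $D$-cycle, because identities vanish inside the bracket.

Consider the divided power algebra, with zero differential,
$$\Gamma:=\bigoplus_{j\geq0}W t^{[j]}\subset W[1/p][t]\,,\qquad t^{[j]}:=t^j/j!\,,\qquad |t|=2\,.$$
Let $t^{[j]}c$ be the sum, over all $\binom{n+j}{j}$ ways of inserting $j$ entries $\epsilon=\epsilon\cdot\id$ into the bracket of $c$, of the resulting chains. This is the shuffle product with $1[\epsilon|\cdots|\epsilon]$. The next lemma is an instance of the usual properties of that product \cite[\S\S4.2--4.3]{Lod}, which we check directly.

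\begin{lemma}\label{lem:action}
This rule makes $C(\cB;X)$ a dg $\Gamma$-module, naturally in $\cB$ and $X$. The operator $B$ on $C(\cB)$ is $\Gamma$-linear.
\end{lemma}
\begin{proof}
Counting insertions gives $t^{[i]}(t^{[j]}c)=\binom{i+j}{i}t^{[i+j]}c$. An inserted entry $s\epsilon$ has degree $2$, so it affects no signs.

In $b(t^{[j]}c)$, the terms which neither differentiate nor multiply an inserted entry add up to $t^{[j]}b(c)$. The terms which differentiate one vanish, because $d\epsilon=p\cdot\id$ is zero in $\overline{\cB}$. The terms which multiply two of them vanish, because $\epsilon^2=0$. In each remaining term, an inserted entry is absorbed by some $a_i$, $0\leq i\leq n$, from the right or (cyclically) from the left. For fixed $i$ and fixed positions of the other $j-1$ inserted entries, these two terms cancel, since
$$(-1)^{e_i}a_i\epsilon+(-1)^{e_i-|a_i|-1}\epsilon a_i=0\,.$$
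Finally, $B(t^{[j]}c)$ and $t^{[j]}B(c)$ are both the sum over all ways of inserting $j$ entries $\epsilon$ into the cyclic word $(a_0,\ldots,a_n)$ and cutting the result open.
\end{proof}

\begin{example}[The base field]\label{ex:base}
The $\Gamma$-module $C(\Lambda)$ is free on the two chains $1$ and $\epsilon$ with empty bracket. We have $D(1)=0$ and $D(\epsilon)=p+u\cdot 1[\epsilon]=p+ut$. Define the commutative ring
$$R:=\Gamma\uu/(p+ut)\,.$$
The $\Gamma\uu$-linear map $\tau_\Lambda\colon C(\Lambda)\uu\to R$ given by $1\mapsto 1$ and $\epsilon\mapsto0$ satisfies $\tau_\Lambda D=0$.
\end{example}

In the rest of this section, $\cA$ is a smooth proper dg category over $k$ and $q\colon\cB\to\cA$ is as in Lemma \ref{lem:resolution}.

\subsection*{Finiteness}
The familiar proof that a smooth proper dg category has finite dimensional Hochschild homology gives, over $W$, the following statement.

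\begin{proposition}\label{prop:perfect}
The dg $\Gamma$-module $(C(\cB),b)$ is perfect.
\end{proposition}
\begin{proof}
The functor $X\mapsto C(\cB;X)$ commutes with shifts and cones. It preserves quasi-isomorphisms, as one sees by filtering by $n$ and using that $\overline{\cB}$ is free over $W$. So it induces an exact functor $\cD(\cB^e)\to\cD(\Gamma)$.

For a semi-free dg $\Lambda$-module $P$, the map $P\to P\otimes_\Lambda k$ is a quasi-isomorphism. Hence $\cB\otimes_\Lambda k\to\cA$, and then also $\cB^e\to\cA^\op\otimes_k\cA$, is a quasi-isomorphism on morphism complexes. By \S\ref{sec:dg}(c) and the smoothness of $\cA$, the diagonal bimodule $\cB$ is perfect. By \S\ref{sec:dg}(b), it therefore suffices to prove that $C(\cB;X)$ is perfect for a representable bimodule $X=\cB(v,-)\otimes_\Lambda\cB(-,w)$.

Consider the normalized bar resolution of $\cB(v,w)$:
$$Q:=\bigoplus_{n\geq0}\ \bigoplus_{x_0,\ldots,x_n}\cB(x_0,w)\otimes s\overline{\cB}(x_1,x_0)\otimes\cdots\otimes s\overline{\cB}(x_n,x_{n-1})\otimes\cB(v,x_n)\,.$$
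Let $Q'\subseteq Q$ be spanned by the elements $a[\epsilon|\cdots|\epsilon]\lambda$, where all $x_i=v$ and $\lambda\in\Lambda\,\id_v$. This is the bar resolution of $\cB(v,w)$ as a right $\Lambda$-module. Both complexes resolve $\cB(v,w)$, so the inclusion $Q'\subseteq Q$ is a quasi-isomorphism.

Let $\Lambda\otimes\Lambda$ act on $Q$ and $Q'$ through the two outer factors. These factors are semi-free over $\Lambda$ and the inner ones are semi-free over $W$, so the filtration by $n$ shows that $Q$ and $Q'$ are semi-free over $\Lambda\otimes\Lambda$. The inclusion thus remains a quasi-isomorphism after applying $-\otimes_{\Lambda\otimes\Lambda}\Lambda$. Once the last factor is moved to the front, the resulting map is
$$\Gamma\otimes\cB(v,w)\too C(\cB;X)\,,\qquad t^{[j]}\otimes a\mapsto(\id_v\otimes a)[\underbrace{\epsilon|\cdots|\epsilon}_{j}]\,,$$
and it is $\Gamma$-linear. Since $\cA$ is proper, $\cB(v,w)$ has finitely generated total homology, so it is perfect over $W$. Therefore $\Gamma\otimes\cB(v,w)$ is perfect over $\Gamma$.
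\end{proof}

\subsection*{Traces}
By a {\em trace} we mean a $\Gamma\uu$-linear map $\tau\colon C(\cB)\uu\to R$ with $\tau D=0$. For objects $x$ and $y$, put $\chi(x,y):=\sum_n(-1)^n\dim_kH_n\cA(x,y)$. This is the value of \eqref{eq:pairing} on the corresponding representable modules.

\begin{proposition}\label{prop:trace}
For every object $x$ there is a trace $\tau_x$ such that $\tau_x(\id_y)=\chi(x,y)$ in $R$ for every object $y$.
\end{proposition}
\begin{proof}
Let $\cV$ be the dg $\Lambda$-category whose objects are the finitely generated graded free $W$-modules, one in each isomorphism class, with
$$\cV(V,V'):=\Lambda\otimes\Hom_W(V,V')=\Hom_\Lambda(\Lambda\otimes V,\Lambda\otimes V')\,.$$
The generalized trace map (cf.\ \cite[\S1.2]{Lod}) is
$$\mathrm{tr}\colon C(\cV)\to C(\Lambda)\,,\quad \lambda_0f_0[\lambda_1f_1|\cdots|\lambda_nf_n]\mapsto\mathrm{str}(f_0\cdots f_n)\,\lambda_0[\lambda_1|\cdots|\lambda_n]\,.$$
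Here $\lambda_i\in\{1,\epsilon\}$, the $f_i$ are $W$-linear maps, and $\mathrm{str}$ is the supertrace. No Koszul sign appears, because the right-hand side vanishes unless every $s\lambda_i$ with $i\geq1$ is even. The map $\mathrm{tr}$ commutes with $b$ and $B$ by the graded cyclic invariance of $\mathrm{str}$, and it visibly commutes with the insertion of entries $\epsilon\cdot\id$.

It is therefore enough to find a dg $\Lambda$-functor $\rho\colon\cB\to\cV$, $y\mapsto V_y$, such that $\mathrm{str}(\id_{V_y})=\chi(x,y)$. We can then take $\tau_x:=\tau_\Lambda\circ\mathrm{tr}\circ C(\rho)$.

For each $y$, choose homogeneous cycles representing a basis of $H_\ast\cA(x,y)$. They define an object $V_y$ of $\cV$ with $\mathrm{str}(\id_{V_y})=\chi(x,y)$, together with a quasi-isomorphism $\Lambda\otimes V_y\to\cA(x,y)$. Its desuspended cone $K_y$ is acyclic and sits in a sequence of dg $\Lambda$-modules
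$$0\too s^{-1}\cA(x,y)\too K_y\too\Lambda\otimes V_y\too0$$
which is split exact as a sequence of graded modules. Let $\cE(y,z)$ be the complex of pairs $(a,f)\in\cA(y,z)\times\Hom_\Lambda(K_y,K_z)$ such that $f$ restricts to the map $s^{-1}\cA(x,y)\to s^{-1}\cA(x,z)$ induced by $a$. These complexes form a dg $\Lambda$-category $\cE$, and passing to the quotients $\Lambda\otimes V_y$ gives a dg $\Lambda$-functor $\cE\to\cV$.

The projection $\cE(y,z)\to\cA(y,z)$ is surjective, and its kernel $\Hom_\Lambda(\Lambda\otimes V_y,K_z)$ is acyclic. So $\cE\to\cA$ is a trivial fibration, and Lemma \ref{lem:resolution}(ii) provides the required functor $\rho\colon\cB\to\cE\to\cV$.
\end{proof}

\section{Proof of Theorem \ref{thm:main}}
By \S\ref{sec:dg}(d), we may assume that every perfect $\cA$-module is quasi-isomorphic to a representable one. Then $K_0(\cA)$ is generated by the classes $[y]$ of the objects of $\cA$. Choose $\cB\to\cA$ as in Lemma \ref{lem:resolution}. By Proposition \ref{prop:perfect}, $C(\cB)$ is a retract in $\cD(\Gamma)$ of a semi-free module $F$ of some finite rank $m$.

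Take any objects $x_1,\ldots,x_r,y_1,\ldots,y_r$ with $r>3m$. Proposition \ref{prop:trace} and Proposition \ref{prop:minors} below give
$$\det\big(\chi(x_i,y_j)\big)=\det\big(\tau_{x_i}(\id_{y_j})\big)=0\quad\text{in }R\,.$$
The left-hand side is an integer, so by Lemma \ref{lem:integers} below it vanishes in $\bbZ$. Hence the functions $\chi(-,y)$ span a $\bbQ$-vector space of dimension $l\leq 3m$. Choose objects $w_1,\ldots,w_l$ such that the functions $\chi(-,w_i)$ form a basis. The homomorphism
$$K_0(\cA)\too\bbZ^l\,,\qquad\alpha\mapsto\big(\chi(\alpha,[w_1]),\ldots,\chi(\alpha,[w_l])\big)$$
then has the same kernel as $\chi$. (This last step is classical; cf.\ \cite[\S6]{TV}.) Thus $\Knum$ is a subgroup of $\bbZ^l$, and so it is finitely generated and free. \qed

\begin{proposition}\label{prop:minors}
Suppose that $C(\cB)$ is a retract in $\cD(\Gamma)$ of a semi-free module $F$ of rank $m$, and let $r>3m$. Then $\det(\tau_i(z_j))=0$ for all traces $\tau_1,\ldots,\tau_r$ and all $D$-cycles $z_1,\ldots,z_r\in C(\cB)\uu$.
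\end{proposition}
\begin{proof}
By Lemma \ref{lem:action}, $C(\cB)$ is a dg module over the algebra $\Gamma[B]/(B^2)$, where $|B|=1$ and the differential is zero. Choose a surjective quasi-isomorphism $P\to C(\cB)$ with $P$ semi-free over this algebra. Its kernel $L$ is acyclic, so $(L\uu,D)$ is exact: solve for one power of $u$ at a time. Consequently, the $z_j$ lift to $D$-cycles in $P\uu$. Pulling back the $\tau_i$, we may work with $P$ in place of $C(\cB)$.

The module $P$ is also semi-free over $\Gamma$. By \S\ref{sec:dg}(a), there are $\Gamma$-linear maps $\pi,h\colon P\to P$, with $\pi$ factoring through $F$, such that $\id=\pi+bh+hb$. The operator
$$\phi:=\pi+Dh+hD=\id+u(Bh+hB)$$
on $P\uu$ is invertible, by the geometric series. Since $D^2=0$, it satisfies
$$\phi D-D\phi=\pi D-D\pi\,.$$
Let $z$ be a $D$-cycle and put $z':=\phi^{-1}z$. Applying the last identity to $z'$ gives $Dz'=\phi^{-1}(\pi D-D\pi)z'$. Substituting this into $z=\pi z'+hDz'+Dhz'$, we obtain
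$$z=Tz+Dhz'\,,\qquad\text{where}\quad T:=\big(\pi+h\phi^{-1}\pi D-h\phi^{-1}D\pi\big)\phi^{-1}\,.$$
Hence $\tau_i(z_j)=\tau_i(Tz_j)$. Each of the three summands of $T$ contains $\pi$, and so factors $\Gamma\uu$-linearly through $F\uu\simeq\Gamma\uu^{m}$. The matrix $(\tau_i(z_j))$ is therefore the product of an $r\times3m$ matrix and a $3m\times r$ matrix over the commutative ring $R$. Since $r>3m$, its determinant is zero.
\end{proof}

\begin{lemma}\label{lem:integers}
The homomorphism $\bbZ\to R$ is injective.
\end{lemma}
\begin{proof}
Suppose that $N=(p+ut)f$ with $N\in\bbZ$ and $f\in\Gamma\uu$. In the larger ring $W[1/p][t]\uu$ the element $p+ut$ is invertible, and so
$$f=\sum_{j\geq0}(-1)^j\,\frac{N\cdot j!}{p^{j+1}}\,t^{[j]}u^j\,.$$
Thus $v_p(N)\geq j+1-v_p(j!)$ for every $j$. For $j=p^n-1$, Legendre's formula gives
$$v_p(j!)=\sum_{i=0}^{n-1}(p^i-1)=\frac{j}{p-1}-n\leq j-n\,.$$
Hence $v_p(N)>n$ for every $n$, and $N=0$.
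\end{proof}

\begin{remark}[Rank]
The proof bounds the rank of $\Knum$ by $3m$, where $m$ can be read off from a resolution of the diagonal as in Proposition \ref{prop:perfect}. We have not tried to recover the bound $\dim TP_0(\cA)[1/p]$ noted in \cite[\S4]{Tab1}.
\end{remark}

\begin{remark}[Characteristic zero]
If $k$ has characteristic zero, omit $\epsilon$ and $t$, and take $W=\Lambda=\Gamma=k$ and $R=k\uu$. Lemmas \ref{lem:action} and \ref{lem:integers} become trivial and the rest of the argument is unchanged. So the same proof gives finite generation over every field.
\end{remark}

\end{document}
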